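# Parametric Sequence Alignment: All Penalties in $n^{20/9+o(1)}$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal alignment of two strings depends on the penalties charged for mismatches and indels. *Parametric sequence alignment*, studied by Waterman, Eggert, and Lander [PNAS'92] and by Gusfield, Balasubramanian, and Naor [SODA'92], asks for optimal alignments under all penalties at once. For strings of length $n$, the plane of penalties splits into $R=O(n^{2/3})$ optimality regions, and this bound is tight. The known algorithms spend quadratic time per region, which gives $O(n^2R)=O(n^{8/3})$ in total.

We give the first polynomial improvement: a deterministic algorithm that runs in $n^{2+o(1)}R^{1/3}\le n^{20/9+o(1)}$ time. Its main component computes the $(\min,+)$ product of two $N\times N$ Monge matrices whose entries are concave piecewise linear functions with integer coefficients of size $O(N)$. It takes $N^{5/2+o(1)}$ time, although the entries may have $N^{8/3}$ pieces in total. We also obtain a semi-local alignment oracle that receives the penalties at query time, and faster algorithms for parametric overlap and local alignment.

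## 1 Introduction

Aligning two sequences is a basic task of computational biology. Once the penalties are fixed, dynamic programming solves it in $O(n^2)$ time [NW70], and the Strong Exponential Time Hypothesis (SETH) excludes any polynomial speed-up [BI18]. The right penalties are rarely known, however, and different choices lead to different alignments. Parametric alignment [WEL92, GBN94] addresses this by solving the problem for every choice. It has been applied to whole genomes [DHWSP06] and to learning penalties from data [BSS22].

**Parametric Global Alignment.** A *weight function* $w$ assigns integer costs $w(a,b)$, $w(a,\varepsilon)$, and $w(\varepsilon,b)$ to aligning, deleting, and inserting characters. We assume that these costs are bounded in absolute value by a constant and can be read in constant time. Let $w(\mathcal A)$ be the cost of an alignment $\mathcal A$. Given strings $X,Y$ and weight functions $w_0,w_1$, the *alignment polygon* is the convex hull of the points $(w_0(\mathcal A),w_1(\mathcal A))$ over all alignments of $X$ with $Y$. Its vertices correspond to the *optimality regions*: the maximal sets of pairs $(\alpha,\beta)$ for which one alignment minimizes $\alpha w_0+\beta w_1$.

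In the classic setting, $w_0$ counts mismatches and $w_1$ counts indels. A reward for matches adds no generality, because these two counts determine the number of matches. The definition also covers a fixed substitution matrix with a variable indel penalty.

Gusfield, Balasubramanian, and Naor [GBN94] proved that the polygon has $R=O(n^{2/3})$ vertices and computed it in $O(n^2R)$ time. The bound on $R$ is tight [FSS02], even for binary strings [Vin09]. The polytope propagation algorithm of Pachter and Sturmfels [PS04] also takes $O(n^2R)$ time. To our knowledge, the resulting exponent $8/3$ has not been improved. Since even one region needs essentially quadratic time under SETH, the following question arises.

> *Can parametric alignment be solved polynomially faster than with one quadratic computation per region?*

We show that it can.

**Theorem 1.1.** *Given strings $X,Y$ of length at most $n$ and weight functions $w_0,w_1$, the $R$ vertices of the alignment polygon, each with an alignment attaining it, can be computed deterministically in $n^{2+o(1)}R^{1/3}\le n^{20/9+o(1)}$ time.*

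**Semi-Local and Local Alignment.** A *semi-local pair* consists of one of the two strings and a substring of the other, or of a prefix of one and a suffix of the other. For fixed penalties, all such pairs can be handled in near-quadratic total time [AALM90]. We handle all pairs and all penalties in less time than was previously needed for a single polygon.

**Theorem 1.2.** *The input of Theorem 1.1 can be preprocessed deterministically in $n^{5/2+o(1)}$ time so that the following queries take $O(\log n)$ time. Given a semi-local pair and $O(\log n)$-bit integers $\alpha,\beta$, return $(w_0(\mathcal A),w_1(\mathcal A))$ for an alignment $\mathcal A$ of this pair that minimizes $\alpha w_0+\beta w_1$.*

An *overlap alignment* aligns any semi-local pair, and a *local alignment* aligns any substring of $X$ with any substring of $Y$. Here the numbers of matches, mismatches, and indels vary independently. Their convex hull is a three-dimensional polytope with $O(n^{3/2})$ vertices [And63, PS04], so quadratic time per region [GS96] gives $O(n^{7/2})$.

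**Theorem 1.3.** *The polytope of (match, mismatch, indel) counts can be computed deterministically in $n^{5/2+o(1)}$ time for overlap alignments and in $n^{29/10+o(1)}$ time for local alignments.*

**Related Results.** The recursive composition of Monge distance matrices of alignment graphs goes back to [AALM90]. Tiskin [Tis15] multiplied such matrices in near-linear time for unit costs. Russo [Rus12] and Gawrychowski, Gorbachev, and Kociumaka [GGK25] extended this to Monge matrices with a sparse *core*. Gorbachev and Kociumaka [GK25] showed that small integer weights force a sparse core. We use their counting argument and their device of adding backward edges to the alignment graph. All these results concern a single fixed weight function.

**Open Questions.** Theorem 1.1 does not match the $n^{2-o(1)}$ lower bound inherited from edit distance, and we do not know whether near-quadratic time is possible. Our techniques also do not cover affine gap penalties, for which the alignment graph is not planar.

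## 2 Technical Overview

Up to signs and scaling, the objective is $(1-\lambda)w_0+\lambda w_1$ for some $\lambda\in[0,1]$, and the polygon can be found by solving $O(R)$ such instances. We cut the alignment graph into $L\times L$ squares and precompute the distances across each square as functions of $\lambda$. Each instance then takes about $n^2/L$ time. If one square can be preprocessed in about $L^{5/2}$ time, the total is $n^2\sqrt L+Rn^2/L$. This equals $O(n^2R^{1/3})$ for $L=R^{2/3}$. The preprocessing reduces to products $C=A\otimes B$ of $N\times N$ parametric Monge matrices.

**Technical Contribution 1: Splitting Breakpoints by Denominator.** At $\lambda=p/q$, a matrix has a core of size $O(Nq)$. All fractions with $q\le Q$ therefore cost $O(NQ^3)$ together. On the other hand, a breakpoint with denominator $q$ lowers the slope of an entry by at least $q$, so only $O(N^3/Q)$ breakpoints have larger denominators. For $Q=\sqrt N$, this gives a representation of size $O(N^{5/2})$.

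**Technical Contribution 2: Sharing Work between Probes.** To locate the remaining breakpoints of $C$, we *probe* single entries at single values of $\lambda$. Monotonicity confines the optimal middle index to a range, but this range may have length $\Omega(N)$, and we can afford only $N^{o(1)}$ time per probe. We search the range in a binary tree and cache the results. The cache is indexed by the lines of $A$ and $B$ below a node, taken up to a common shift, so different entries can share results.

**Technical Contribution 3: Counting Cached Results.** The difficulty is to show that few different results arise. If two entries of a row search the same node at nearby values of $\lambda$, an uncrossing argument shows that they see almost the same functions there. We can therefore follow only $O(1)$ representatives per row and column as we refine the range of $\lambda$. The total slope decrease of the representatives grows by only a constant factor per refinement, apart from a small additive term. This bounds how often their minimizers change.

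## 3 Preliminaries

We use the word RAM model, and all numbers are rationals with $O(\log n)$ bits. We write $[i..j]=\{i,\dots,j\}$. The notation $\tilde O$ hides polylogarithmic factors, and $O^*$ hides factors $2^{O(\sqrt{\log N})}$.

**Monge Matrices.** The *density* of a matrix $M$ at the *cell* $(i,j)$ is $M_{i,j+1}+M_{i+1,j}-M_{i,j}-M_{i+1,j+1}$. The matrix is *Monge* if all densities are non-negative. Its *core* is the list of non-zero densities, and $\delta(M)$ is their number. The *mass* of $M$ on $[i..i']\times[j..j']$ is $M_{i,j'}+M_{i',j}-M_{i,j}-M_{i',j'}$, which is the total density of the enclosed cells. The product $C=A\otimes B$ has entries $C_{a,b}=\min_y(A_{a,y}+B_{y,b})$. The smallest minimizing $y$ is the *witness* of $(a,b)$.

**Fact 3.1** ([Yao82, GGK25]). *Let $A,B$ be $N\times N$ Monge matrices and $C=A\otimes B$. Then $C$ is Monge, $\delta(C)\le2\delta(A)+2\delta(B)$, and the witness is non-decreasing in $a$ and in $b$. Given the first row, first column, and core of $A$ and of $B$, the same data for $C$ can be computed in $\tilde O(N+\delta(A)+\delta(B))$ time, along with a data structure that returns any entry of $C$ and its witness in $O(\log N)$ time.*

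We also use the SMAWK algorithm [AKMSW87], which finds the column minima of a Monge matrix from a number of entries linear in its side lengths.

**Farey Intervals.** A *Farey interval of order $j$* is a closed interval $[p/q,p'/q']$ between consecutive reduced fractions in $[0,1]$ with denominators at most $j$. Its length is $1/(qq')$. Its *mediant* $(p+p')/(q+q')$ is the unique interior fraction of smallest denominator, and lies at distance $1/((q+q')q')$ from $p'/q'$.

**Parametric Matrices.** Fix an integer constant $\gamma\ge1$. A *line* is an affine function of $\lambda$.

**Definition 3.2.** An $N\times N$ matrix $M$ of functions on $[-1,2]$ is *admissible* if each entry is a minimum of lines with integer coefficients in $[-\gamma N,\gamma N]$, and $M(\lambda)$ is Monge for every $\lambda\in[-1,2]$.

A product of admissible matrices is admissible with constant $2\gamma$. The algorithms work on $[0,1]$; the larger domain is used only in the analysis.

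A *piece* of a concave piecewise linear function $f$ is a line that agrees with $f$ on an interval of positive length. The *curvature* $\kappa(f,I)$ is the total decrease of the slope at the breakpoints in the closed interval $I$. For a matrix, $\kappa(M,I)$ is the sum over all entries.

**Lemma 3.3.** *Let $M$ be admissible.*

1. *We have $\kappa(M,[-1,2])=O(N^3)$. At a breakpoint with reduced denominator $q$, the slope decreases by at least $q$.*
2. *For $p/q\in[0,1]$, all densities of $M(p/q)$ are multiples of $1/q$, and $\delta(M(p/q))=O(Nq)$.*

*Proof.* Each entry has curvature $O(N)$. The reduced denominator of the intersection of two integer lines divides the difference of their slopes. For part 2, the entries of $M(p/q)$ are multiples of $1/q$. The densities are non-negative and sum to a combination of four entries, which is $O(N)$. ∎

## 4 Multiplying Parametric Monge Matrices

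Let $Q=\lceil\sqrt N\rceil$. Farey intervals have order $Q$ unless stated otherwise. A breakpoint in $[0,1]$ is *deep* if its denominator exceeds $Q$. By Lemma 3.3, the entries of an admissible matrix have $O(N^3/Q)$ deep breakpoints in total.

A *representation* of $M$ has two parts:

- the list of deep breakpoints of its entries, each with its two adjacent pieces;
- an oracle that, given an entry and $\lambda\in[0,1]$, returns in $O(\log N)$ time a piece attaining the value of that entry at $\lambda$.

**Theorem 4.1.** *Given representations of admissible $N\times N$ matrices $A$ and $B$, a representation of $C=A\otimes B$ can be computed in $O^*(N^{5/2})$ time. The new oracle does not call the old ones.*

For an entry $e=(a,b)\in[1..N]^2$, let $\Phi_{e,y}=A_{a,y}+B_{y,b}$. Let $\omega(a,b,\lambda)$ be the witness of $e$ at $\lambda$.

**Observation 4.2.** *If $C_e$ is linear on an interval, then the witness of $e$ is constant in the interior of that interval.*

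*Proof.* On the interval, $\Phi_{e,y}-C_e$ is concave and non-negative. If it vanishes at an interior point, it vanishes throughout. ∎

### 4.1 Small Denominators

For every $p/q\in[0,1]$ with $q\le2Q$, we list the cores of the integer matrices $qA(p/q)$ and $qB(p/q)$. To do so, we recursively halve the rectangle of cells and discard rectangles of mass zero. We then apply Fact 3.1. By Lemma 3.3, this takes $\tilde O(NQ^3)$ time in total.

Consider a Farey interval $F=[p/q,p'/q']$ with mediant $\mu$. By concavity, the matrix
$$(q+q')\,C(\mu)-q\,C(p/q)-q'\,C(p'/q')$$
is non-negative, and its entry $e$ is positive exactly if $C_e$ is not linear on $F$. In that case we call $(e,F)$ *bent*.

This matrix has $O(NQ)$ non-zero densities. We can therefore sweep through its rows with $O(NQ)$ range additions in a segment tree that stores maxima, reporting each positive entry in $O(\log N)$ time. Every bent pair has its own deep breakpoint of $C$, so there are $O(N^3/Q)$ bent pairs.

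If $(e,F)$ is not bent, the piece of $C_e$ on $F$ is determined by the values at the endpoints. The witness inside $F$ is the witness at $\mu$. It remains to find the pieces of the bent pairs.

### 4.2 Probes

Let $K=4\gamma N$, and let $T$ be the least power of two exceeding $2K^2$. The *probe points* are the odd multiples of $1/T$ in $[0,1]$. Distinct lines with integer coefficients in $[-2\gamma N,2\gamma N]$ can meet only at fractions with denominator at most $K$. Any two such fractions in $[0,1]$ are separated by a probe point. Every probe point is at distance at least $1/(TK)$ from all of them.

A *probe* $(e,\lambda)$ computes the witness of $e$ at a probe point $\lambda$. The oracles of $A$ and $B$ then give the piece of $C_e$ at $\lambda$. Binary search over the probe points finds all pieces of a bent pair, and their witnesses, with $O(\log N)$ probes per piece. This makes $\tilde O(N^3/Q)$ probes overall.

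The *type* of $(a,b)$ is $(g,h)$, where $g$ and $h$ are the largest powers of two dividing $a$ and $b$. We process the entries in decreasing order of $gh$. When we reach $(a,b)$, the entries $(a\pm g,b)$ and $(a,b\pm h)$ are finished. By Observation 4.2, their witnesses at all probe points are available. By Fact 3.1, the witness of a probe lies in its *range*
$$\big[\max\{1,\omega(a-g,b,\lambda),\omega(a,b-h,\lambda)\}\;..\;\min\{N,\omega(a+g,b,\lambda),\omega(a,b+h,\lambda)\}\big],$$
where terms with an index outside $[1..N]$ are omitted.

Fix a balanced binary tree over $[1..N]$. We call the intervals of its nodes *blocks* and write $y_J=\min J$. A range is a union of $O(\log N)$ blocks, so it suffices to minimize over a block.

### 4.3 Caching

**Definition 4.3.** Let $\lambda$ be a probe point, and let $f^\lambda$ denote the piece of $f$ at $\lambda$. The *state* of $e=(a,b)$ on a block $J$ at $\lambda$ consists of $J$ and two sequences of lines, called *profiles*:
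$$(A^\lambda_{a,y}-A^\lambda_{a,y_J})_{y\in J}\qquad\text{and}\qquad(B^\lambda_{y,b}-B^\lambda_{y_J,b})_{y\in J}.$$
The *winner* of a state at $x\in[0,1]$ is the smallest $y\in J$ minimizing the sum of its two lines at $x$. The *outcome* of $(e,J,\lambda)$ is the pair formed by the state and its winner at $\lambda$.

The winner at $\lambda$ is the smallest $y\in J$ minimizing $\Phi_{e,y}(\lambda)$.

**Lemma 4.4.** *After $\tilde O(N^{5/2})$-time preprocessing, a name for the state of any $(e,J,\lambda)$ is available in $\tilde O(1)$ time. Equal states have equal names. A name gives access to the states on the two halves of $J$ and to the shifts between them.*

*Proof.* A profile is determined by the profiles on the two halves of its block and by one line, the shift between them. We name these triples through a dictionary, so profiles become persistent trees with shared subtrees. Adding a line to a suffix of a profile creates $O(\log N)$ nodes.

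Fix a Farey interval $F$, and replace each entry of $A$ by its chord over $F$. The densities of the resulting matrix vanish outside the cores of $A$ at the two endpoints of $F$. Hence, starting from the first row, we obtain the profiles of all rows on $[1..N]$ with $O(NQ)$ suffix additions.

In each row, we then replace the chord of every entry that is not linear on $F$ by its first piece. Finally, we process the deep breakpoints of the row in increasing order and store the root after each one. Every replacement takes at most two suffix additions. The columns of $B$ are treated in the same way. The total time is $\tilde O(NQ^3+N^3/Q)$. ∎

Let $Z$ be the number of distinct outcomes of triples $(e,J,\lambda)$ such that $(e,\lambda)$ is a probe and $J$ is any block inside its range. For such a triple, we say that its state *occurs* at $\lambda$.

**Lemma 4.5.** *All probes can be answered in $\tilde O(N^3/Q+Z)$ total time.*

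*Proof.* We describe a procedure $\mathrm{Win}(s,x)$ that returns the winner of a state $s$, together with its line, at a multiple $x$ of $1/T$. Singleton blocks are trivial. For other blocks, to *cache* a point means to store the winner of $s$ there, unless it is stored already. The winner is found by calling $\mathrm{Win}$ on both halves and comparing the results.

The procedure caches $0$ and $1$ and sets $I=[0,1]$. While $x$ is interior to $I$ and the winners at the endpoints of $I$ differ, it *splits* $I$: it caches the midpoint and moves to a half containing $x$. The points with a given winner form an interval, so the answer is known when the loop ends.

We claim that every interval split for $s$ contains a point at which $s$ occurs. This is clear for calls made by probes. A recursive call at $0$ or $1$ splits nothing. A recursive call at the midpoint of $I$ splits only $I$ and dyadic intervals containing $I$, and the halves of $s$ occur wherever $s$ does. The claim follows by induction.

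Suppose that $I$ is split for $s$, and that $s$ occurs at $\lambda\in I$ with winner $y$. Then $I$ contains an endpoint of the interval on which $y$ wins. Thus each outcome $(s,y)$ accounts for $O(\log N)$ splits. There are $\tilde O(Z)$ cached values. Each causes two calls, and each call takes $\tilde O(1)$ time apart from caching. ∎

Theorem 4.1 now follows from the next proposition.

**Proposition 4.6.** $Z=O^*(N^{5/2})$.

## 5 Counting Outcomes

Singleton blocks contribute $N$ outcomes, and there are $O(\log^2N)$ types. We therefore fix a type $(g,h)$ and consider only blocks with $|J|\ge2$. Let $C^J_e=\min_{y\in J}\Phi_{e,y}$. A cell $(a,y)$ of $A$ or $(y,b)$ of $B$ *belongs* to $J$ if $y,y+1\in J$. Every cell belongs to $O(\log N)$ blocks.

Set $r=2^{\lceil\sqrt{\log_2N}\rceil}$. Let $D=O(\sqrt{\log N})$ be the least integer with $r^D\ge4TKQ$. The *windows* of depth $k\in[0..D]$ are the intervals $[i/r^k,(i+1)/r^k]\subseteq[0,1]$. They form an $r$-ary tree. For a window $\tau$, let $\hat\tau\subseteq[-1,2]$ be the concentric interval of length $3|\tau|$. At each depth, a point lies in at most four intervals $\hat\tau$.

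### 5.1 Crossed Cells

A cell $(y,b)$ of $B$ is *crossed* for a row $a$ and a window $\tau$ if
$$\omega(a,b_1,\lambda_1)>y\ge\omega(a,b_2,\lambda_2)\qquad\text{for some } b_1\le b<b_2 \text{ and } \lambda_1,\lambda_2\in\tau.$$
Monotonicity forbids this when $\lambda_1=\lambda_2$. The next lemma is a quantitative version of this fact, proved by the classic rearrangement argument for Monge arrays [Hof63].

**Lemma 5.1.** *For every $x\in\hat\tau$, the cells crossed for $a$ and $\tau$ have total density at most $4|\tau|\sum_b\kappa(C_{a,b},\hat\tau)$ in $B(x)$.*

*Proof.* Let $y$ be the witness of $e=(a,b)$ at some $\lambda\in\tau$. A supporting line of $\Phi_{e,y}$ at $\lambda$ lies above $C_e$ and touches it at $\lambda$. Since $|x-\lambda|\le2|\tau|$, we get
$$\Phi_{e,y}(x)-C_e(x)\le2|\tau|\,\kappa(C_e,\hat\tau).$$
For each $b$, form two pairs $(y,b)$, using the smallest and the largest value of $\omega(a,b,\cdot)$ on $\tau$. The resulting pairs $(y_i,b_i)$ satisfy
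$$\sum_i\big(A_{a,y_i}(x)+B_{y_i,b_i}(x)-C_{a,b_i}(x)\big)\le4|\tau|\sum_b\kappa(C_{a,b},\hat\tau).$$
Now re-pair the values $y_i$ with the values $b_i$ in sorted order. The left-hand side remains non-negative, so it suffices to show that it drops by at least the total density of the crossed cells.

For a cell $(y,b)$, let $n_+$ count the pairs with $y_i>y$ and $b_i\le b$. Let $n_-$ count those with $y_i\le y$ and $b_i>b$. Up to terms depending on only one index, $B_{y_i,b_i}(x)$ is the total density of the cells $(y,b)$ with $y<y_i$ and $b\ge b_i$. Hence the left-hand side is a quantity independent of the pairing, plus the sum of all densities weighted by $n_+$.

The difference $n_+-n_-=|\{i:y_i>y\}|-|\{i:b_i>b\}|$ does not depend on the pairing, and the sorted pairing has $\min(n_+,n_-)=0$. Sorting thus lowers $n_+$ by $\min(n_+,n_-)$. This is at least one for a crossed cell. ∎

The *crossed mass* of row $a$ for $(\tau,J)$ at $x$ is the total density in $B(x)$ of the crossed cells that belong to $J$. The crossed mass of a column is defined symmetrically, using cells of $A$. Let $m(\tau,J,x)$ be the sum over all rows and columns. Lemma 5.1 and its transpose give
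$$\sum_J m(\tau,J,x)=O\big(|\tau|\,\kappa(C,\hat\tau)\log N\big)\qquad\text{for all } x\in\hat\tau.\tag{1}$$

### 5.2 Representatives

Let $\mathcal E(\tau,J)$ be the set of entries of type $(g,h)$ that have a probe at a point of $\tau$ whose range contains $J$. Note that distinct columns of this type differ by at least $2h$.

**Observation 5.2.** *Let $(a,b),(a',b')\in\mathcal E(\tau,J)$ with $a\le a'$ and $b<b'$. Every cell $(y,b'')$ that belongs to $J$ and has $b+h\le b''<b'-h$ is crossed for $a'$ and $\tau$.*

*Proof.* By the definition of ranges, there are $\lambda,\lambda'\in\tau$ with $\omega(a',b+h,\lambda)\ge\omega(a,b+h,\lambda)\ge\max J$ and $\omega(a',b'-h,\lambda')\le\min J$. ∎

Two distinct entries of $\mathcal E(\tau,J)$ are *linked* if they share a row or a column, and neither is the first or the last entry of $\mathcal E(\tau,J)$ in it. Suppose that $(a,b)$ and $(a,b')$ are linked and $b<b'$. Apply Observation 5.2 to the first and last entries of their row. It shows that the mass of $B(x)$ on $J\times[b..b']$ is at most the crossed mass of row $a$ at $x$. Columns are symmetric. Consequently, linked entries $e,e^*$ satisfy
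$$C^J_e=C^J_{e^*}+\Phi_{e,y_J}-\Phi_{e^*,y_J}+\eta,\tag{2}$$
where $|\eta(x)|$ is at most the crossed mass at $x$ of their common row or column.

Let $\mathcal S(\tau,J)$ be a maximal subset of $\mathcal E(\tau,J)$ with no two linked entries. It has at most three entries in each row and in each column.

If $\tau'$ is a child of $\tau$, then $\mathcal S(\tau',J)\subseteq\mathcal E(\tau,J)$. By maximality, we can assign to every $e\in\mathcal S(\tau',J)$ a *predecessor* $e^*\in\mathcal S(\tau,J)$ that equals $e$ or is linked to $e$ in $\mathcal E(\tau,J)$. For a fixed child, each $e^*$ is assigned at most six times, and each row or column carries at most three of these links.

**Lemma 5.3.** $\displaystyle\sum_\tau\sum_J\sum_{e\in\mathcal S(\tau,J)}\kappa(C^J_e,\tau)=O^*(N^3)$.

*Proof.* For $\tau=[x_1,x_2]$, let $x_0=x_1-|\tau|$ and $x_3=x_2+|\tau|$, and define
$$\beta_\tau(f)=\frac{f(x_1)-f(x_0)}{|\tau|}-\frac{f(x_3)-f(x_2)}{|\tau|}.$$
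This is linear in $f$. For concave $f$, we have $\kappa(f,\tau)\le\beta_\tau(f)\le\kappa(f,\hat\tau)$.

Let $s_1,\dots,s_r$ be the chord slopes of a concave $f$ over the children of $\tau$. Let $s_0$ and $s_{r+1}$ be its chord slopes over the two adjacent intervals of the same length. Telescoping and concavity give
$$\sum_{\tau'\text{ child of }\tau}\beta_{\tau'}(f)=s_0+s_1-s_r-s_{r+1}\le2\beta_\tau(f).\tag{3}$$

Let $\Psi_k$ be the sum of $\beta_\tau(C^J_e)$ over all windows $\tau$ of depth $k$, all blocks $J$, and all $e\in\mathcal S(\tau,J)$. There are $O(N)$ blocks and $|\mathcal S(\tau,J)|\le3N$, so $\Psi_0=O(N^3)$.

To bound $\Psi_{k+1}$, apply $\beta_{\tau'}$ to (2) for each $e\in\mathcal S(\tau',J)$ and its predecessor, with $\eta=0$ if they are equal. We sum the four terms separately.

- By (3), the terms $C^J_{e^*}$ contribute at most $12\Psi_k$.
- For fixed $J$ and $\tau'$, each of the $2N$ functions $A_{a,y_J}$ and $B_{y_J,b}$ appears in at most three terms $\Phi_{e,y_J}$. Each has total curvature $O(N)$. Over all $J$ and $\tau'$, these terms contribute $O(N^3)$.
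- The terms $-\Phi_{e^*,y_J}$ contribute at most zero.
- For a fixed $\tau'$ with parent $\tau$, apply (1) at the four points defining $\beta_{\tau'}$, which lie in $\hat\tau$. The terms $\eta$ contribute $O(r\,\kappa(C,\hat\tau)\log N)$. Over all $\tau'$, this is $O(r^2N^3\log N)$.

Hence $\Psi_{k+1}\le12\Psi_k+O(r^2N^3\log N)$, and $\sum_{k\le D}\Psi_k=O(12^Dr^2N^3\log N)=O^*(N^3)$. ∎

### 5.3 Good Windows

We now convert curvature and mass into counts. A window $\tau$ is *good* if it lies in a Farey interval $[p/q,p'/q']$ at distance at least $Q|\tau|/q$ from $p/q$ and at least $Q|\tau|/q'$ from $p'/q'$. Children of good windows are good, and all breakpoints in a good window are deep.

**Lemma 5.4.** *The interior of a good window $\tau$ contains a fraction $x_\tau$ with denominator at most $2/(Q|\tau|)$.*

*Proof.* Let $x_\tau$ be an interior fraction of smallest denominator $t$. Then $t>Q$. The window lies in a Farey interval $[u,v]\subseteq[p/q,p'/q']$ of order $t-1$, and $x_\tau$ is its mediant. The denominators $q_u,q_v$ of the endpoints sum to $t$. By symmetry, assume $q_u\ge t/2$.

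If $q_v>Q$, then $|\tau|\le1/(q_uq_v)\le2/(tQ)$. Otherwise $v=p'/q'$, and $1/(tq')=v-x_\tau\ge Q|\tau|/q'$. ∎

For a good window $\tau$, call a row or column *heavy* for $(\tau,J)$ if its crossed mass at $x_\tau$ is positive. By Lemmas 3.3 and 5.4, this mass is then at least $Q|\tau|/2$. By (1), the window $\tau$ has $O(\kappa(C,\hat\tau)\log N/Q)$ heavy rows and columns over all blocks. Summing over all depths gives
$$\sum_{\tau\text{ good}}\sum_J\#\{\text{rows and columns heavy for }(\tau,J)\}=O^*(N^3/Q).\tag{4}$$

A good window is *maximal* if its parent is not good.

**Lemma 5.5.** *The sum of $N+\delta(A(x_\tau))+\delta(B(x_\tau))$ over all maximal good windows is $O^*(N^{5/2})$.*

*Proof.* Let $F$ be a Farey interval, and let $q_F$ be the smaller denominator of its endpoints. The parent of a maximal good window $\tau\subseteq F$ is within distance $rQ|\tau|/q_F$ of an endpoint of $F$. So $F$ contains $O(rQ/q_F)$ maximal good windows per depth, and $n_F=O^*(Q/q_F)$ in total. At most $2q$ Farey intervals have $q_F=q$. Therefore both $\sum_Fn_F$ and $\sum_Fn_F^2$ are $O^*(Q^2)$.

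Take $x\in F$ and an integer $j\ge Q$. Let $[u,v]\subseteq F$ be a Farey interval of order $j$ containing $x$. If a cell is in the core of $A(x)$, then it is in the core of $A(u)$ or $A(v)$, or one of its four entries is not linear on $[u,v]$. By Lemma 3.3, $\delta(A(x))=O(Nj+\kappa(A,F)/j)$. Choosing $j=\max\{Q,\lceil\sqrt{\kappa(A,F)/N}\rceil\}$ gives
$$\delta(A(x))=O\big(NQ+\sqrt{N\kappa(A,F)}\big).$$
Since $\sum_F\kappa(A,F)=O(N^3)$, the Cauchy–Schwarz inequality yields
$$\sum_Fn_F\big(NQ+\sqrt{N\kappa(A,F)}\big)=O^*(NQ^3+N^2Q)=O^*(N^{5/2}).$$
The same argument applies to $B$. ∎

### 5.4 Proof of Proposition 4.6

Let $\tau$ be good and $e=(a,b)\in\mathcal S(\tau,J)$. We call $(e,J,\tau)$ *calm* if $C^J_e$ and all functions $A_{a,y},B_{y,b}$ with $y\in J$ are linear on $\tau$. These lines define a state. Its winner is constant in the interior of $\tau$, by the proof of Observation 4.2. Thus a calm triple has an outcome.

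Every outcome that we need to count comes from a calm triple. To see this, take a probe $(e,\lambda)$, a block $J$ in its range, and a window $\tau\ni\lambda$ of depth $D$. By the choice of $D$, the window is good, contains no fraction with denominator at most $K$, and contains no other probe point. Two entries $(a,b),(a,b')\in\mathcal E(\tau,J)$ with $b<b'$ would give
$$\max J\le\omega(a,b+h,\lambda)\le\omega(a,b'-h,\lambda)\le\min J,$$
which is impossible. The same holds for columns. So $\mathcal S(\tau,J)=\mathcal E(\tau,J)$, and $(e,J,\tau)$ is calm with the outcome of $(e,J,\lambda)$.

For every outcome of a calm triple, choose one such triple whose window has the smallest depth. We count the chosen triples.

**The window is not maximal.** Let the triple be $(e,J,\tau')$. Let $\tau$ be the parent of $\tau'$, which is good, and let $e^*$ be the predecessor of $e$. We claim that one of the following holds.

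1. Some $A_{a,y}$ or $B_{y,b}$, with $(a,b)\in\{e,e^*\}$ and $y\in J$, is not linear on $\tau$.
2. The function $C^J_{e^*}$ is not linear on $\tau$.
3. We have $e\ne e^*$, and their common row or column is heavy for $(\tau,J)$.

Suppose that none holds. Then $(e^*,J,\tau)$ is calm. If $e\neq e^*$, the difference between corresponding lines of their profiles is zero or, up to sign, the mass of a rectangle of crossed cells belonging to $J$. This mass is linear and non-negative on $\tau$, and it vanishes at the interior point $x_\tau$. So it is identically zero. The two triples thus have the same state. They also have the same winner, because $\tau'\subseteq\tau$. This contradicts the choice of the triple.

Each deep breakpoint of $A$ or $B$ accounts for $O(Dr\log N)$ triples in case 1. In case 2, we have $\kappa(C^J_{e^*},\tau)>Q$, and $(e^*,J,\tau)$ accounts for at most $6r$ triples. Each heavy row or column accounts for at most $3r$ triples in case 3. By Lemma 3.3, Lemma 5.3, and (4), the total is $O^*(N^3/Q)$.

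**The window is maximal.** Fix a maximal good window $\tau$ and a block $J$. A heavy row contains at most three entries of $\mathcal S(\tau,J)$, so (4) accounts for the triples in heavy rows. Consider the remaining triples.

Let $d$ be the number of core cells of $A(x_\tau)$ and $B(x_\tau)$ that belong to $J$. These cells cut the rows of $A$ into at most $d+1$ intervals, which we call *classes*. They cut the columns of $B$ in the same way. Two calm triples with the same row class and the same column class have the same outcome. Indeed, their profiles again differ by masses that are linear, non-negative, and zero at $x_\tau$.

Consider the column classes that contain an odd multiple of $h$, and number them consecutively. Let $\operatorname{rk}(b)$ be the number of the class of $b$. We claim that any two remaining entries $(a,b),(a',b')$ with $a\le a'$ satisfy $\operatorname{rk}(b')\le\operatorname{rk}(b)+2$. Otherwise, two columns in $[b+h..b'-h]$ lie in different classes. By Observation 5.2, a core cell between them is crossed for $a'$, so row $a'$ is heavy, a contradiction.

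Group the entries by $\operatorname{rk}(b)\bmod3$ and sort each group by $a$. Along a group, the row class never decreases and the rank never increases. Hence there are at most $3(2d+1)$ pairs of classes. Summed over $J$, this is $O(N+(\delta(A(x_\tau))+\delta(B(x_\tau)))\log N)$. By Lemma 5.5, the sum over all maximal good windows is $O^*(N^{5/2})$.

This proves Proposition 4.6, and with it Theorem 4.1. ∎

## 6 Parametric Alignment

### 6.1 Boundary Matrices

Let $w=(1-\lambda)w_0+\lambda w_1$. We build all data structures four times, once for each choice of signs of $w_0$ and $w_1$. Every non-zero objective $\alpha w_0+\beta w_1$ is then a positive multiple of one of the four functions $w$, for some $\lambda\in[0,1]$.

Assume that $X$ and $Y$ are non-empty. Consider the grid on $[0..|X|]\times[0..|Y|]$, with the origin at the top left. Edges going right or down cost zero. The diagonal edge $(i,j)\to(i+1,j+1)$ costs
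$$w(X[i],Y[j])-w(X[i],\varepsilon)-w(\varepsilon,Y[j]).$$
Paths along these edges are called *forward*, and they correspond to alignments of substrings. The costs of a path and of its alignment differ by a line that depends only on the endpoints and is available from prefix sums.

Following [GK25], we add backward edges to make all distances finite. Edges going left or up cost $P$, an integer constant that exceeds by at least one the absolute value of every diagonal cost on $[-1,2]$. We compare vertices coordinatewise.

**Lemma 6.1.** *For $u=(i,j)$ and $v=(i',j')$, let $\operatorname{opt}(u,v)$ be the least cost of a forward path if $u\le v$, and zero otherwise. For every $\lambda\in[-1,2]$,*
$$\operatorname{dist}(u,v)=P\max\{i-i',0\}+P\max\{j-j',0\}+\operatorname{opt}(u,v).$$
*If $u\le v$, then every shortest walk from $u$ to $v$ is forward.*

*Proof.* The right-hand side is attained by a forward path or by two straight segments, and it is zero for $v=u$. It remains to check that moving $v$ along an edge raises it by at most the cost of that edge. Note that $\operatorname{opt}\le0$.

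- A step right or down raises no term.
- A step left raises only the first term, by $P$, if $i'\le i$. If $i'>i$, it raises only $\operatorname{opt}$, by at most $P$, since at most one diagonal edge is lost. Steps up are symmetric.
- A diagonal step extends a forward path if $u\le v$. Otherwise it lowers the expression by at least $P$.

The same proof works with $P-1$ in place of $P$. So if $u\le v$, a walk with a backward edge costs at least $\operatorname{opt}(u,v)+1$. ∎

A *frontier* of a rectangle is a path from its bottom-left corner to its top-right corner with unit steps going right or up. The *input* frontier follows the left and top sides. The *output* frontier follows the bottom and right sides. The *boundary matrix* holds the distances from the input frontier to the output frontier, as functions of $\lambda$.

**Lemma 6.2.** *The boundary matrix of a rectangle with sides at most $L$ is admissible, with $\gamma$ depending only on the bound on the weights. Its representation can be computed in $L^{5/2+o(1)}$ time.*

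*Proof.* The bound on the coefficients follows from Lemma 6.1. By planarity, shortest paths inside the rectangle from input $i$ to output $j+1$ and from input $i+1$ to output $j$ share a vertex. Exchanging their tails proves the Monge inequality.

A unit square takes constant time. Otherwise, halve the longer side. Let $\Gamma_1$ be the left or upper half and $\Gamma_2$ the other half. The *middle* frontier is obtained from the input frontier by replacing the input frontier of $\Gamma_1$ with its output frontier. Let $A$ hold the distances from the input to the middle frontier, and $B$ those from the middle to the output frontier. Every path from an input to an output meets the middle frontier, so the boundary matrix is $A\otimes B$.

The matrix $A$ contains the boundary matrix of $\Gamma_1$. All its other entries have $\operatorname{opt}=0$. They are constants given by Lemma 6.1 and are attained by walks that stay between the two frontiers. The exchange argument therefore shows that $A$ is Monge. The threshold $Q$ for $A$ is at least that for $\Gamma_1$, so a representation for $\Gamma_1$ yields one for $A$. The same holds for $B$ and $\Gamma_2$.

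By Theorem 4.1, the running time satisfies $t(L)\le4t(\lceil L/2\rceil)+L^{5/2+o(1)}$. ∎

*Proof of Theorem 1.2.* Apply Lemma 6.2 to the whole grid. Semi-local pairs correspond to inputs $u$ and outputs $v$ with $u\le v$. The piece returned for such an entry is the cost of an optimal forward path as a function of $\lambda$. After adding the endpoint correction, its values at $0$ and $1$ are $\pm w_0(\mathcal A)$ and $\pm w_1(\mathcal A)$, with the chosen signs. ∎

### 6.2 Global Alignment

A lattice polytope in a cube of side $\ell$ has $O(\ell^{2/3})$ vertices in the plane [Jar26] and $O(\ell^{3/2})$ vertices in three dimensions [And63]. We construct such polytopes by standard methods [ES76, CK70].

**Lemma 6.3.** *Consider a lattice polytope with $V$ vertices and coordinates of size $O(n)$, given by an oracle that minimizes linear objectives with $O(\log n)$-bit coefficients. It can be constructed with $O(V)$ calls in the plane and $O(V\log n)$ calls in three dimensions, and $\tilde O(V)$ further time.*

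*Proof.* Adding small multiples of further objectives implements lexicographic minimization. We may thus restrict the oracle to a face with a known normal and assume that it returns vertices.

In the plane, start from the lexicographically smallest and largest points. Repeatedly query the normal of a segment between consecutive known vertices. Each call finds a new vertex or confirms an edge.

In three dimensions, use gift wrapping. Projection along a known edge turns it into a vertex of a polygon with $O(\log n)$-bit coordinates. Binary search over objectives finds the two sides at this vertex with $O(\log n)$ calls. They give the facets containing the edge, and each new facet is built by the planar method. To get a first edge, build the projection onto two coordinates and then the face over one of its sides. A polytope of lower dimension is found as a single face. ∎

*Proof of Theorem 1.1.* Cut the grid into $O((n/L)^2)$ rectangles with sides at most $L$, and apply Lemma 6.2 to each. This takes $n^{2+o(1)}\sqrt L$ time.

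To answer a query $\lambda$, process the rectangles row by row. The distances from the origin to the outputs of a rectangle are the $(\min,+)$ product of the distances to its inputs with its boundary matrix. SMAWK computes them, and the minimizing inputs, in $\tilde O(L)$ time.

Tracing back from the bottom-right corner visits $O(n/L)$ rectangles. By Lemma 6.1, the traced shortest walk is forward. We recover it by ordinary dynamic programming within each visited rectangle. A query thus returns an optimal alignment in $\tilde O(n^2/L+nL)$ time.

Lemma 6.3 makes $O(R)$ queries. With $L=\lceil R^{2/3}\rceil=O(n^{4/9})$, the total time is $n^{2+o(1)}R^{1/3}$. As $R$ is unknown, we try the guesses $1,2,4,\dots$ and abandon a guess when its budget of queries runs out. The running times form a geometric series. ∎

### 6.3 Overlap and Local Alignment

*Proof of Theorem 1.3.* Let $w_0$ count matches and $w_1$ count mismatches. Consider an objective $(c_1,c_2,c_3)$ on matches, mismatches, and indels. On forward paths from $(i,j)$ to $(i',j')$, it equals
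$$(c_1-2c_3)w_0+(c_2-2c_3)w_1+c_3(i'+j')-c_3(i+j).$$
For an input $u$ and an output $v\ge u$ of a rectangle, the boundary oracle therefore gives an optimal triple of counts. The optimal values agree with a Monge matrix.

In a rectangle with sides at most $L$, the pairs $u\le v$ form two rectangular and two triangular parts of this matrix. Recursive halving splits them into rectangular submatrices of total side length $O(L\log L)$. Using SMAWK on each, we can multiply a vector by the matrix restricted to these pairs in $\tilde O(L)$ time.

For overlap alignments, we use the whole grid as one rectangle. Preprocessing takes $n^{5/2+o(1)}$ time, and Lemma 6.3 makes $\tilde O(n^{3/2})$ calls of $\tilde O(n)$ time each.

For local alignments, cut the grid into rectangles with sides at most $L$. For every rectangle in the recursion of Lemma 6.2, we also store the count polytopes of the following families of forward paths within it:

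- the paths ending at $v$, for each output $v$;
- the paths starting at $u$, for each input $u$;
- all paths.

We preprocess each polytope for linear optimization in logarithmic time [DK90]. A rectangle with sides at most $\ell$ has $O(\ell)$ polytopes with $O(\ell^{3/2})$ vertices each. Every path lies in one half or passes through one of the $O(\ell)$ vertices of the common side. The polytopes and boundary oracles of the halves thus answer an optimization call for any of these families in $\tilde O(\ell)$ time. By Lemma 6.3, the rectangle costs $\tilde O(\ell^{7/2})$ time. The whole preprocessing takes $n^{2+o(1)}L^{3/2}$ time.

Given an objective, we process the top-level rectangles row by row and compute the best path ending at each output. Such a path either lies in the rectangle, or extends the best path ending at one of its inputs. The first case is a polytope query, and the second is a vector-matrix product. Likewise, the best path overall either lies in one rectangle, or consists of the best path ending at an input followed by a path starting there within that rectangle.

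One call therefore takes $\tilde O(n^2/L)$ time, and Lemma 6.3 makes $\tilde O(n^{3/2})$ calls. For $L=\lceil n^{3/5}\rceil$, the total is $n^{29/10+o(1)}$. ∎
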